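\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathcal V_0}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathsf M}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vc}{v_{\rm c}}
\newcommand{\vp}{v_{\rm p}}

\title{The Sharp Disorder Threshold for Edge Currents\\ in One-Edge Quantum Hall Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An electron in a constant magnetic field $B$, confined to a half-plane by a potential step or a Dirichlet wall, carries a current along the edge at energies between two Landau levels. This current is known to survive sufficiently small bounded potentials. We determine how small they must be. Both the minimal current and the largest admissible potential are found up to absolute constants, uniformly in the Landau index $n$, in the distance to the Landau levels, and in the height of the wall. As $n\to\infty$ we find the exact constant: in the middle of the $n$-th gap, the threshold is asymptotic to $0.894\ldots\,B\,n^{-1/3}$. Below the threshold, all states carry a current of the same sign and the spectrum is purely absolutely continuous. Just above it, there are potentials with reversed currents and potentials with embedded eigenvalues. In particular, an open bulk gap implies neither property.
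\end{abstract}

\section{Introduction and Main Results}

In Halperin's account of the integer quantum Hall effect \cite{Hal}, the states with energy between two Landau levels live near the boundary of the sample, move along it in one direction, and are not localized by weak impurities. The subject of this paper is the meaning of ``weak'' in this statement.

The Landau Hamiltonian $H_L(B)=p_x^2+(p_y-Bx)^2$ has the eigenvalues $E_n=(2n+1)B$, $n\ge0$. We create an edge with a sharp confining potential and add a real potential $V_1\in L^\infty$:
\[
H_0=H_L(B)+\VV\,\chi_{\{x<0\}},\qquad H=H_0+V_1 .
\]
The value $\VV=\infty$ is allowed and stands for the Dirichlet operator on $x>0$. The spectral projections of $H_0$ and $H$ are $P_0(\cdot)$ and $P(\cdot)$. The edge current of a state $\psi$ is $\langle\psi,V_y\psi\rangle$, where $V_y=p_y-Bx$.

Hislop and Soccorsi \cite[Theorems 2.3 and 3.1]{HS} proved that
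\begin{equation}\label{HS}
-\langle\psi,V_y\psi\rangle\ge C_nB^{1/2}\|\psi\|^2,\qquad \psi\in\Ran P(\Delta),
\end{equation}
if $\Delta\subset(E_n,E_{n+1})$ is narrow enough and $\|V_1\|_\infty/B$ is small enough. Their constant is $O(n^{-2})$, and their estimate requires $\|V_1\|_\infty/B=O(n^{-5})$.

Our first result gives the correct form of \eqref{HS} for an arbitrary closed interval in the gap. For $0<\delta<2$, set
\[
\ell=\ell(\delta)=1+\log(2/\delta),\qquad \Gamma_n(\delta)=\delta\,\ell^{1/3}(n+\ell)^{1/6}.
\]

\begin{theorem}\label{T1}
There is an absolute constant $c>0$ with the following property. Let $n\ge0$ and $0<a<b<2$. Let $\Delta=[E_n+aB,E_n+bB]$ have midpoint $E$, and let $2E\le\VV\le\infty$. If
\[
\|V_1\|_\infty\le cB\,\min\Big\{a,\ 2-b,\ (2-b+a)\frac{\Gamma_n(a)}{\sqrt{n+1}}\Big\},
\]
then
\begin{equation}\label{main}
-\langle\psi,V_y\psi\rangle\ge c\,\Gamma_n(a)B^{1/2}\|\psi\|^2\qquad\text{for all }\psi\in\Ran P(\Delta),
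\end{equation}
and the spectrum of $H$ in the interior of $\Delta$ is purely absolutely continuous.
\end{theorem}

The condition on $\VV$ is implied by the one in \cite[Corollary 2.1]{HS}. The bound \eqref{main} holds for all times, since $\Ran P(\Delta)$ is invariant. Its order, which grows like $n^{1/6}$, is attained already for $V_1=0$ (see Proposition \ref{nu} and Lemma \ref{slopes}).

We turn to the hypothesis on $V_1$. For $E=E_n+\delta B$ with $0<\delta<2$, let
\[
d=B\min(\delta,2-\delta)
\]
be the distance from $E$ to the Landau levels. We call $H$ \emph{chiral at $E$} if \eqref{HS} holds, with some positive constant, for some neighborhood $\Delta$ of $E$. Define
\begin{align*}
\vc(E)&=\inf\{\|V_1\|_\infty : H\text{ is not chiral at }E\},\\
\vp(E)&=\inf\{\|V_1\|_\infty : E\text{ is an eigenvalue of }H\}.
\end{align*}
By Mourre theory, a chiral operator has purely absolutely continuous spectrum near $E$. So $\vc\le\vp$, and the threshold for pure absolute continuity lies between these two numbers.

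The energy $E$ stays in a gap of the bulk operator $H_L(B)+V_1$ whenever $\|V_1\|_\infty<d$. The best one could hope for is therefore $\vc=\vp=d$. This is false, and the true thresholds are governed by a single parameter. Let $\omega_n^D(k)$ be the $n$-th eigenvalue of $p_x^2+(k-Bx)^2$ on $x>0$ with a Dirichlet condition. Let $k_*(E)$ solve $\omega_n^D(k_*)=E$, and put
\[
\nu(E)=|(\omega^D_n)'(k_*(E))|,\qquad \tau=\frac{B\,\nu(E)}{d\sqrt E}.
\]
We shall see that $\nu(E)\asymp\Gamma_n(\delta)B^{1/2}$. Throughout, $\asymp$ denotes two-sided bounds with absolute constants.

\begin{theorem}\label{T2}
Let $E\in(E_n,E_{n+1})$ and $2E\le\VV\le\infty$. Then $\vc(E)\le\vp(E)\le d$. Moreover, uniformly in $n$, $E$, $B$ and $\VV$:
\begin{enumerate}
\item[(i)] $\vc(E)\asymp\vp(E)\asymp d\min(1,\tau)\asymp B\min\{\delta,\,2-\delta,\,\Gamma_n(\delta)/\sqrt{n+1}\}$;
\item[(ii)] as $\tau\to0$, both thresholds equal $\displaystyle(1+o(1))\,\frac{\pi^2}{8}\,\frac{B\,\nu(E)}{\sqrt E}$;
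\item[(iii)] as $\tau\to\infty$, both thresholds equal $(1+o(1))\,d$.
\end{enumerate}
\end{theorem}

Case (iii) applies when $n$ is fixed and $E$ tends to either end of the gap. Case (ii) applies when $\delta$ is fixed and $n\to\infty$, and then the answer is explicit. Let $\MM^2=\Ai^2+\Bi^2$, and let $z_\delta$ be the largest real root of
\[
\Ai(z)\cos(\pi\delta/2)=\Bi(z)\sin(\pi\delta/2).
\]

\begin{corollary}\label{C}
For fixed $\delta\in(0,2)$ and $E=E_n+\delta B$, uniformly for $\VV\ge2E$,
\[
\vc(E)\sim\vp(E)\sim\frac{B\,n^{-1/3}}{4\,\MM(z_\delta)^2}\qquad(n\to\infty).
\]
For $\delta=1$, the constant $1/(4\MM(z_1)^2)$ is $0.894\ldots$.
\end{corollary}

The exponent comes from a competition between two speeds. For $B=1$, the slowest edge mode grazes the wall and moves with speed of order $n^{1/6}$. A potential that oscillates in step with the density of this mode changes its speed by an amount of order $n^{1/2}\|V_1\|_\infty$. The main point of (ii) is that, asymptotically, no potential does better, even if it depends on $y$ and mixes the modes.

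We make two remarks on the scope of the results. For fixed $n$ and $E$, the thresholds are determined only up to absolute constants. Also, they concern the worst potential of a given size, and we make no claim about typical random potentials above the threshold.

\subsection{Related Papers}

Macris, Martin and Pul\'e \cite{MMP} excluded eigenvalues for soft walls and weak disorder. Pure absolute continuity for small $\|V_1\|_\infty/B$ is due to De Bi\`evre and Pul\'e \cite{DBP} and to Fr\"ohlich, Graf and Walcher \cite{FGW}. The closest earlier results to Theorem \ref{T1} are \eqref{HS} and \cite[Theorem 3.1]{DBP}. The latter allows potentials of size proportional to the square of the minimal slope of the dispersion curves, divided by $n+2$. That slope is not estimated there, and even its true value would give only $n^{-2/3}$. We follow these papers in using $y$ as conjugate operator, in splitting states according to the spectrum of $H_0$, and in expressing the current by a boundary term.

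Index theory shows that an absolutely continuous \emph{component} fills every topologically nontrivial bulk gap. See Bols and Werner \cite{BW} and Drouot, Shapiro and Zhu \cite{DSZ} for lattice models, and Becker and Yang \cite{BY} for mobility gaps, including continuum models. These results do not exclude singular spectrum. Theorem \ref{T2} shows that, for the present model, it cannot be excluded.

For fixed $n$, the behavior of $\omega_n^D$ near $E_n$ was found by Hislop, Popoff and Soccorsi \cite{HPS}. The description of grazing edge states by Airy functions appears in the physics literature \cite{AM}; we base it on Olver's uniform asymptotics \cite{Olv}. To produce eigenvalues, we adapt an idea from Nazarov's work on waveguides \cite{Naz,CDN}, where finitely many parameters are tuned to decouple a weakly bound state from the open channels. See also \cite{AHM}.

\subsection{Contents}

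Section 2 contains the proof of Theorem \ref{T1}. In section 3 we find the constant $\pi^2/8$ and construct reversed currents. In section 4 we turn reversed currents into eigenvalues and prove Theorem \ref{T2}. The two appendices, sections 5 and 6, treat the Dirichlet dispersion curves and a sharp bound on the total variation of oscillating densities.

By scaling, we take $B=1$ from now on, so that $d\le1$. We always assume $\VV\ge2E$.

\section{Edge Currents for Sharp and Dirichlet Walls}

\subsection{The Unperturbed Case}

The Fourier transform in $y$ decomposes $H_0$ into the operators
\[
h_0(k)=p_x^2+(x-k)^2+V_0(x),\qquad V_0=\VV\chi_{\{x<0\}} .
\]
Their eigenvalues $\omega_j(k)\ge E_j$, $j\ge0$, are simple and analytic. They tend to $E_j$ as $k\to+\infty$ and to $E_j+\VV$ as $k\to-\infty$ \cite{DBP,HS}. The real normalized eigenfunctions are denoted by $\varphi_j(x;k)$.

For $f$ in the domain of $h_0(k)$, let $\BB(f)=\VV|f(0)|^2$ if $\VV<\infty$, and $\BB(f)=|f'(0)|^2$ if $\VV=\infty$. For $\psi\in D(H_0)$, let $\BB(\psi)=\int\BB(\hat\psi(\cdot,k))\,dk$. Then $\BB^{1/2}$ is a seminorm. An integration by parts in $x$ gives
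\begin{equation}\label{rellich}
-2\langle\psi,V_y\psi\rangle=\BB(\psi)-2\re\langle(H_0-E)\psi,\partial_x\psi\rangle ,
\end{equation}
and the same identity holds in each fiber. With the Feynman--Hellmann formula, it yields
\begin{equation}\label{FH}
-\omega_j'(k)=2\int(x-k)\varphi_j^2\,dx=\BB(\varphi_j)\ge0 .
\end{equation}
We also use the bound $\|\partial_x\psi\|^2+\|V_y\psi\|^2\le\langle\psi,H_0\psi\rangle$.

The first lemma removes the need for narrow intervals. Its Dirichlet case was observed numerically in \cite[Section 2]{DBP}.

\begin{lemma}\label{gap}
If $\omega_j(k)\le\VV-1$, then $\omega_{j+1}(k)\ge\omega_j(k)+2$. Consequently, $h_0(k)$ has at most one eigenvalue in $(E-1,E+1)$.
\end{lemma}

\begin{proof}
1. Put $s=x-k$, $\varphi=\varphi_j$, $\omega=\omega_j(k)$ and $f=s\varphi-\varphi'$. The function $f$ decays at infinity, and for $x\ne0$,
\[
-f''+(s^2+V_0)f=(\omega+2)f,\qquad (e^{s^2/2}f)'=e^{s^2/2}(\omega+1-V_0)\varphi .
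\]
Since $\varphi$ has $j$ zeros, Rolle's theorem shows that $f$ has at most $j+1$ zeros in $[0,\infty)$. If $\VV=\infty$, Sturm's oscillation theorem then shows that at most $j+1$ eigenvalues lie below $\omega+2$, as claimed.

2. Let $\VV<\infty$. As $\omega<\VV$, we may take $\varphi>0$ and $\varphi'>0$ on $(-\infty,0]$. Then $f<0$ near $-\infty$, and $e^{s^2/2}f$ is nonincreasing for $x<0$. So $f<0$ on $(-\infty,0]$. Moreover, $f$ is continuous, and $f'$ jumps by $\VV\varphi(0)$ at the origin. Thus $f$ is an eigenfunction, with eigenvalue $\omega+2$, of $h_0(k)$ plus a point interaction at the origin of strength $\VV\varphi(0)/f(0)<0$. It has at most $j+1$ zeros, so its index is at most $j+1$. The min-max principle gives $\omega+2\le\omega_{j+1}(k)$.

3. Suppose that $\omega_j(k)$ and $\omega_{j+1}(k)$ both lie in $(E-1,E+1)$. Since $\omega_{j+1}\ge3$, we have $E>2$. Hence $\omega_j(k)<E+1<\VV-1$, contradicting the first assertion.
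\end{proof}

For $\omega\in(E_n,E_{n+1})$, let $u$ be a nonzero real solution of $-u''+s^2u=\omega u$ that decays as $s\to+\infty$. Its zeros are the $n+1$ points $-k$ with $\omega_j^D(k)=\omega$, $0\le j\le n$. The leftmost zero is $-k_*$, where $k_*=k_*(\omega)$. Define
\[
\mathsf m(s_0)=2\int_{s_0}^\infty s\,u^2\,ds\Big/\int_{s_0}^\infty u^2\,ds .
\]
This is twice a conditional mean, so it increases with $s_0$. By \eqref{FH}, $\mathsf m(-k_*)=\nu(\omega)$.

We call $\pi^{-1}(1-t^2)^{-1/2}\,dt$ on $(-1,1)$ the \emph{arcsine law}. The following facts are proved in Appendix 1.

\begin{proposition}\label{nu}
Let $\omega=E_n+\delta$, with $0<\delta<2$.
\begin{enumerate}
\item[(a)] We have $\nu(\omega)\asymp\Gamma_n(\delta)$.
\item[(b)] Suppose that $\ell(\delta)/n\to0$. Then $k_*/\sqrt\omega\to1$, and
\begin{equation}\label{airy}
\nu(\omega)=(1+o(1))\,\frac{2\,(2\sqrt\omega)^{1/3}}{\pi^2\MM(z_\delta)^2}.
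\end{equation}
The right side changes by a factor $1+o(1)$ when $\delta$ does. Under the probability density proportional to $u^2\chi_{\{s>-k_*\}}$, the law of $s/\sqrt\omega$ converges weakly to the arcsine law.
\end{enumerate}
\end{proposition}

The derivative of $\log\Gamma_n$ with respect to $\log\delta$ lies in $[1/2,1]$. Therefore
\begin{equation}\label{doubling}
\Gamma_n(\delta')\ge\epsilon\,\Gamma_n(\delta)\qquad\text{if }\delta'\ge\epsilon\delta\text{ and }0<\epsilon\le1 .
\end{equation}

Next, we compare every slope, for every wall, with $\nu$.

\begin{lemma}\label{slopes}
Let $\omega=\omega_j(k)$ satisfy $|\omega-E|<d$, and put $\gamma=(1-\sqrt3/\VV)/(1+3/(2\VV))$, so that $\gamma\ge1/14$. Then $k\le k_*(\omega)$, and
\[
|\omega_j'(k)|\ge\gamma\,\mathsf m(-k)\ge\gamma\,\nu(\omega),\qquad \int_{-\infty}^0\varphi_j^2\,dx\le\frac{\sqrt3}{\VV}.
\]
If $j=n\ge2$, then also $|\omega_n'(k)|\le\nu(\omega)$.
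\end{lemma}

\begin{proof}
We have $j\le n$, so $\omega^D_n(k)\ge\omega_j(k)=\omega$ by the min-max principle. Hence $k\le k_*$ and $\mathsf m(-k)\ge\nu(\omega)$. For $\VV=\infty$, the lemma now follows from \eqref{FH}. Let $\VV<\infty$. Write $\varphi=\varphi_j$ and $\sigma=|\omega_j'(k)|=\VV\varphi(0)^2$. By \eqref{FH}, $\sigma\le2\sqrt\omega$. Normalize $u$ so that $\varphi(x)=u(x-k)$ for $x\ge0$.

1. Let $q^2=\VV-\omega+k_+^2$. Then $q^2\ge E-d\ge E_n\ge\max(1,\omega/3)$. For $x<0$, the potential exceeds $\omega$ by at least $q^2$, so $\varphi(x)^2\le\varphi(0)^2e^{2qx}$. It follows that
\[
\mu:=\int_{-\infty}^0\varphi^2\le\frac{\sigma}{2q\VV}\le\frac{\sqrt3}{\VV},\qquad
2\int_{-\infty}^0(k-x)\varphi^2\le\varphi(0)^2\Big(\frac{k_+}q+\frac1{2q^2}\Big)\le\frac{3\sigma}{2\VV}.
\]
By \eqref{FH}, $(1-\mu)\,\mathsf m(-k)=2\int_0^\infty(x-k)\varphi^2\le\sigma(1+3/(2\VV))$. This is the lower bound.

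2. Let $j=n\ge2$. The $n$ zeros of $\varphi$ lie in $x>0$. The number of positive zeros of $u$ is the number of integers $i\ge0$ with $4i+3<\omega$, which is less than $n$. So $k>0$.

The only other zero of $\tilde u(x)=u(x-k)$ is $k-k_*<0$. On $(k-k_*,0]$ we may take $\tilde u$ and $\varphi$ positive. There $(\tilde u'\varphi-\tilde u\varphi')'=-\VV\tilde u\varphi<0$, and the two functions have the same Cauchy data at $0$. Hence $\tilde u\le\varphi$. Thus $\varphi^2-\tilde u^2\chi_{\{x>k-k_*\}}$ is nonnegative and is supported where $x-k<0$. We conclude that
\[
\sigma\le2\int_{-k_*}^\infty su^2\,ds=\nu(\omega)\int_{-k_*}^\infty u^2\,ds\le\nu(\omega).\qedhere
\]
\end{proof}

\subsection{Perturbation Theory and Proof of Theorem \ref{T1}}

For $0<\rho<d$, let $\nu_\rho=\inf\{|\omega_j'(k)|:|\omega_j(k)-E|\le\rho\}$. We decompose any $\psi\in D(H_0)$ as
\begin{equation}\label{split}
\psi=\psi_1+\xi,\qquad\psi_1=P_0((E-1,E+1))\psi .
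\end{equation}
By Lemma \ref{gap}, $\hat\psi_1(\cdot,k)=\beta(k)\varphi_{j(k)}(\cdot;k)$ involves one eigenfunction for each $k$. So there are no cross-terms, and \eqref{FH} gives
\begin{equation}\label{diag}
-2\langle\psi_1,V_y\psi_1\rangle=\BB(\psi_1)=\int|\beta(k)|^2|\omega'_{j(k)}(k)|\,dk\ge\nu_\rho\|P_0([E-\rho,E+\rho])\psi\|^2 .
\end{equation}

\begin{proposition}\label{explicit}
Let $0<r<\rho<d$ and $v=\|V_1\|_\infty\le\rho-r$. For every unit vector $\psi\in\Ran P([E-r,E+r])$,
\[
-\langle\psi,V_y\psi\rangle\ge\frac{\nu_\rho}2\Big(1-\frac{v^2}{(\rho-r)^2}\Big)-\frac{2v\sqrt{E+1}}{1-r}.
\]
\end{proposition}

\begin{proof}
We use the argument of Davis and Kahan \cite{DK}. For $t>r$, let $Q=1-P_0((E-t,E+t))$, $P=P([E-r,E+r])$ and $X=QP$. Then $(H_0-E)X=X(H-E)-QV_1P$. Hence $t\|X\|\le r\|X\|+v$, that is, $\|X\|\le v/(t-r)$.

With $t=\rho$, this bounds the right side of \eqref{diag} from below by $\nu_\rho(1-v^2/(\rho-r)^2)$. With $t=1$, it gives $\|\xi\|\le v/(1-r)$. Finally,
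\[
\langle\psi,V_y\psi\rangle-\langle\psi_1,V_y\psi_1\rangle=\langle\xi,V_y\psi\rangle+\langle V_y\psi_1,\xi\rangle ,
\]
and both $\|V_y\psi\|$ and $\|V_y\psi_1\|$ are at most $\sqrt{E+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $r=(b-a)/2$ and $\rho=(d+r)/2$. Then $\rho-r=\frac12\min(a,2-b)$, $1-r=\frac12(2-b+a)$, and $E-\rho\ge E_n+a/2$. Lemma \ref{slopes}, Proposition \ref{nu} and \eqref{doubling} give $\nu_\rho\ge c_1\Gamma_n(a)$ with an absolute constant $c_1>0$. For small $c$, Proposition \ref{explicit} yields \eqref{main}.

Since $i[H,y]=2V_y$, the bound \eqref{main} is a strict Mourre estimate. The group $e^{ity}$ preserves $D(H)$, the commutator is $H$-bounded, and the double commutator is constant. Mourre's theorem \cite{Mou} then excludes singular spectrum, as in \cite[Section 3]{DBP}. The same reasoning applies whenever $H$ is chiral at $E$.
\end{proof}

\section{High Landau Levels and the Exact Constant}

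In this section we consider an arbitrary sequence of parameters $(n,E,\VV)$ along which $\tau\to0$. We write
\[
R=\sqrt E,\qquad\nu=\nu(E),\qquad\rho=\tau^{1/2}d .
\]
Thus $\nu/R=\tau d=o(\rho)$ and $\rho=o(d)$. By Proposition \ref{nu}(a), $\tau\ge c(\ell/(n+1))^{1/3}$ with an absolute constant $c>0$. So $\ell/n\to0$. In particular, $n$, $R$ and $\VV$ tend to infinity.

The effect of $V_1$ on the current is controlled by the total variation
\[
T(\psi)=\big\|\partial_x|\psi|^2\big\|_{L^1}\le2\|\psi\|\,\|\partial_x\psi\| .
\]
Indeed, \eqref{rellich} can be written as
\begin{equation}\label{rellich2}
-2\langle\psi,V_y\psi\rangle=\BB(\psi)+\int V_1\,\partial_x|\psi|^2-2\re\langle(H-E)\psi,\partial_x\psi\rangle .
\end{equation}
We also need a bound on the remainder $\xi$ in \eqref{split}. If $\|(H_0-E)\psi\|\le w$, then
\begin{equation}\label{rem}
\|\xi\|\le w,\qquad\|\partial_x\xi\|^2+\|V_y\xi\|^2\le(E+1)w^2,\qquad\BB(\xi)\le4Rw^2 .
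\end{equation}
The first two inequalities follow from the spectral theorem. The third follows from them and \eqref{rellich}. The formulas \eqref{rellich2} and \eqref{rem} also hold in a single fiber.

\subsection{The Slow Modes}

\begin{lemma}\label{slow}
The following hold uniformly for $|\omega_j(k)-E|\le\rho$.
\begin{enumerate}
\item[(a)] We have $|\omega_j'(k)|\ge(1-o(1))\nu$. If $j=n$, then $|\omega_n'(k)|=(1+o(1))\nu$.
\item[(b)] If also $|\omega_j'(k)|\le(\nu R)^{1/2}$, then $k/R\to1$, and the law of $x/R-1$ under $\varphi_j^2\,dx$ converges weakly to the arcsine law.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega=\omega_j(k)$. Since $\rho=o(d)$, Proposition \ref{nu}(b) applies to $\omega$ and gives $\nu(\omega)/\nu\to1$. As $\gamma\to1$, part (a) follows from Lemma \ref{slopes}.

For (b), fix $\epsilon\in(0,1)$. The laws in Proposition \ref{nu}(b) have second moments at most $1$. Hence $\mathsf m(-(1-\epsilon)R)/R$ tends to twice the mean of the arcsine law conditioned on $t>-1+\epsilon$, which is positive. If $k\le(1-\epsilon)R$, Lemma \ref{slopes} therefore bounds $|\omega_j'(k)|/R$ away from zero. This is impossible, because $(\nu R)^{1/2}=o(R)$. Since also $k\le k_*(\omega)=(1+o(1))R$, we get $k/R\to1$.

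On $x>0$, the density $\varphi_j^2$ is proportional to $u(x-k)^2$, and its mass on $x<0$ tends to zero. The last claim follows from Proposition \ref{nu}(b).
\end{proof}

Call $(j,k)$ \emph{slow} if $|\omega_j(k)-E|\le\rho$ and $|\omega_j'(k)|\le(\nu R)^{1/2}$. By (a), the first condition implies the second when $j=n$.

\begin{lemma}\label{TV}
Suppose that $\|\phi\|\to1$ and that the eigenfunction expansion of $\phi$ contains only slow pairs. Then $T(\phi)\le(8/\pi^2+o(1))R$. For a single eigenfunction with $(j,k)$ slow, $T(\varphi_j(\cdot;k))=(8/\pi^2+o(1))R$.
\end{lemma}

\begin{proof}
There is at most one slow pair for each $k$. So the $x$-marginal of $|\phi|^2$ is a mixture of the densities in Lemma \ref{slow}(b). On $0<x<2R$ we have
\[
\big(\partial_x^2+R^2-(x-R)^2\big)\phi=-(H_0-E)\phi+\big((x-p_y)^2-(x-R)^2\big)\phi .
\]
The right side is $o(R^2)$ in $L^2((0,2R)\times\R)$, because $k/R\to1$. Also $\|\partial_x\phi\|=O(R)$. Now apply Proposition \ref{osc} of Appendix 2 to $\Psi(t,y)=R^{1/2}\phi(R(1+t),y)$, with $\hbar=R^{-2}$. In the Dirichlet case, $\phi$ is extended by zero. The same argument applies to the real function $\varphi_j(\cdot;k)$ and gives equality.
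\end{proof}

\subsection{Persistence of the Current below the Threshold}

\begin{proposition}\label{below}
Fix $0<\alpha<\pi^2/8$, and put $\epsilon=\frac12(1-8\alpha/\pi^2)$ and $r=\tau\nu/R$. Far enough along the sequence,
\[
-2\langle\psi,V_y\psi\rangle\ge\epsilon\nu
\]
for all $V_1$ with $\|V_1\|_\infty\le\alpha\nu/R$ and all unit vectors $\psi\in\Ran P([E-r,E+r])$.
\end{proposition}

\begin{proof}
Suppose that $V_1$ and $\psi$ violate the inequality along a subsequence. We have $\|(H_0-E)\psi\|\le w$, where $w=(\alpha+\tau)\nu/R=o(\rho)$. By \eqref{rellich2},
\begin{equation}\label{key}
\epsilon\nu>-2\langle\psi,V_y\psi\rangle\ge\BB(\psi)-\frac{\alpha\nu}{R}\,T(\psi)-o(\nu).
\end{equation}

1. The part of $\psi$ with $H_0$-energy outside $[E-\rho,E+\rho]$ has norm at most $w/\rho\to0$. So \eqref{diag} and Lemma \ref{slow}(a) give $\BB(\psi_1)\ge(1-o(1))\nu$. By \eqref{rem}, $\BB(\xi)=O(\nu^2/R)=o(\nu)$. Hence
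\[
\BB(\psi)=(1+o(1))\BB(\psi_1)\ge(1-o(1))\nu .
\]
Since $T(\psi)=O(R)$, the inequality \eqref{key} also shows that $\BB(\psi_1)=O(\nu)$.

2. Let $\phi$ be the part of $\psi$ carried by slow pairs. By \eqref{diag} and Chebyshev's inequality,
\[
\|\psi-\phi\|^2\le w^2/\rho^2+\BB(\psi_1)/(\nu R)^{1/2}\to0 .
\]
The projection $\psi\mapsto\phi$ commutes with $H_0$. So
\[
\|\partial_x(\psi-\phi)\|^2\le E\|\psi-\phi\|^2+w\|\psi-\phi\|=o(R^2).
\]
Therefore $T(\psi)=T(\phi)+o(R)\le(8/\pi^2+o(1))R$, by Lemma \ref{TV}.

By these two steps, the right side of \eqref{key} is at least $(2\epsilon-o(1))\nu$. This is a contradiction.
\end{proof}

\subsection{Reversal of the Current above the Threshold}

For a bounded real potential $U=U(x)$, let $\lambda_j(k;U)$ be the eigenvalues of $h_0(k)+U$. They are simple and analytic in $k$, and $|\lambda_j-\omega_j|\le\|U\|_\infty$.

\begin{proposition}\label{above}
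Fix $\alpha>\pi^2/8$. Far enough along the sequence, there is a potential $U(x)$ that tends to zero at infinity, satisfies $\|U\|_\infty\le\alpha\nu/R$, and has
\[
\lambda_n(k;U)=E,\qquad\partial_k\lambda_n(k;U)>0
\]
for some $k$. Wave packets in this band with momenta near $k$ have $\langle\psi,V_y\psi\rangle>0$.
\end{proposition}

\begin{proof}
1. Let $v=\alpha\nu/R$, so that $v=o(\rho)$. For $k$ in the compact interval $I=\omega_n^{-1}([E-v,E+v])$, put
\[
U_k=-v\tanh\big(N\,\partial_x\varphi_n(\cdot;k)^2\big).
\]
By Dini's theorem, we can choose $N$ so large that $-\int U_k\,\partial_x\varphi_n^2\ge v\,(T(\varphi_n)-1)$ for all $k\in I$. The map $k\mapsto U_k$ is continuous in $L^\infty$. The continuous function $\lambda_n(k;U_k)$ is at least $E$ at one end of $I$ and at most $E$ at the other. Fix a point $k$ where it equals $E$, and set $U=U_k$ and $\varphi=\varphi_n(\cdot;k)$.

2. Let $f$ be the real normalized solution of $(h_0(k)+U-E)f=0$. By the Feynman--Hellmann formula and \eqref{rellich2},
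\[
\partial_k\lambda_n(k;U)=-\BB(f)-\int U\,(f^2)'\,dx .
\]
By Lemma \ref{gap}, the decomposition \eqref{split} reads $f=\beta\varphi+\xi$. The bounds \eqref{rem} hold with $w=v$, and $1-v^2\le\beta^2\le1$. Together with Lemma \ref{slow}(a), they give
\[
\BB(f)\le(1+o(1))\nu,\qquad\|(f^2)'-(\varphi^2)'\|_{L^1}=O(vR)=o(R).
\]
Lemma \ref{TV} now yields $\partial_k\lambda_n(k;U)\ge(8\alpha/\pi^2-1-o(1))\nu>0$.
\end{proof}

\section{Embedded Eigenvalues and the Proof of Theorem \ref{T2}}

In this section, $n$, $E$ and $\VV$ are fixed until the final proof. We show that a reversed channel can always be converted into an eigenvalue, at an arbitrarily small cost in the size of the potential.

\begin{proposition}\label{eig}
Let $U(x)$ be real and bounded, and let it tend to zero at infinity. If $\lambda_j(k;U)=E$ and $\partial_k\lambda_j(k;U)\ge0$ for some $j$ and $k$, then $\vp(E)\le\|U\|_\infty$.
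\end{proposition}

\begin{proof}
Translating by $k$, we see that $\lambda_j(k;U)\to E_j$ as $k\to+\infty$, and $\lambda_j(k;U)\to E_j+\VV$ as $k\to-\infty$. The convergence is uniform for $U$ in a norm-compact set of such potentials. None of the limits equals $E$, and $\lambda_j\ge E_j-\|U\|_\infty$. So energies near $E$ are reached only by finitely many bands, and only for $k$ in a compact set. By analyticity, each such energy is reached finitely many times.

\medskip\noindent\textbf{Step 1: Reduction to a local extremum.}
Let $t_0$ be the infimum of the $t\in[0,1]$ for which $\lambda_j(\cdot;tU)$ takes the value $E$ with nonnegative slope. By compactness it is attained, say at $k_0$. Lemma \ref{slopes} shows that $t_0>0$. The slope at $k_0$ is zero, since otherwise the implicit function theorem would provide a smaller $t$.

Suppose that $k_0$ is not a local extremum. Then the slope has a fixed sign in a punctured neighborhood of $k_0$. Let $f$ be the corresponding real normalized eigenfunction. Adding $\epsilon U_1(x)$ to the potential changes the slope at $k_0$ by $\epsilon\int U_1\,\partial_k(f^2)\,dx+O(\epsilon^2)$. Here $\partial_k(f^2)\not\equiv0$. Otherwise $\partial_kf=0$, and differentiating the eigenvalue equation in $k$ would give $(k_0-x)f=0$. So an arbitrarily small compactly supported perturbation gives the slope at $k_0$ the opposite sign. This creates a local extremum near $k_0$.

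After increasing $\|U\|_\infty$ by an arbitrarily small amount, we may thus assume that a band of $H_U=H_0+U$ has a local extremum at a point $k_0$, with value $\lambda_0$ arbitrarily close to $E$. It suffices to find arbitrarily small potentials whose addition to $H_U$ produces an eigenvalue arbitrarily close to $\lambda_0$. A small constant then moves this eigenvalue to $E$. We treat a minimum and let $z\uparrow\lambda_0$. For a maximum, let $z\downarrow\lambda_0$.

\medskip\noindent\textbf{Step 2: A regularized resolvent.}
Let $k_0,k_1,\dots,k_m$ be the distinct points at which $\lambda_0$ is an eigenvalue of $h_0(k)+U$. Near $k_p$, denote the relevant eigenvalue by $\mu_p(k)$ and its real normalized eigenfunction by $f_p(x;k)$. They extend holomorphically to disjoint closed discs $D_p$ centered at $k_p$. We choose the discs so that $\mu_p-\lambda_0$ vanishes only at $k_p$, say to order $N_p$. Put
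\[
I_p=D_p\cap\R,\qquad\Phi_p(k)=(2\pi)^{-1/2}e^{iky}f_p(x;k).
\]
Let $C_p^\pm$ be the two half-circles of $\partial D_p$, oriented from left to right. Let $\Pi$ project onto the orthogonal complement of all wave packets $\int_{I_p}\beta(k)\Phi_p(k)\,dk$, $0\le p\le m$. Then $\Pi$ commutes with $H_U$, and $\lambda_0$ is not in the spectrum of $H_U$ on $\Ran\Pi$.

Fix a closed square $Q\subset\{x>0\}$. For $F\in L^2(Q)$, extended by zero, the functions $F_p(k)=\int_Q\overline{\Phi_p(\bar k)}\,F$ are holomorphic in $D_p$. Let $G_zF$ be the restriction to $Q$ of
\begin{equation}\label{G}
\int_{I_0}\frac{F_0(k)\Phi_0(k)}{\mu_0(k)-z}\,dk+\frac12\sum_{p=1}^m\sum_\pm\int_{C_p^\pm}\frac{F_p(k)\Phi_p(k)}{\mu_p(k)-z}\,dk+(H_U-z)^{-1}\Pi F .
\end{equation}
The operator $G_z$ is self-adjoint on $L^2(Q)$, since taking adjoints exchanges $C_p^+$ and $C_p^-$. The last two terms stay bounded as $z\uparrow\lambda_0$. In the first term, $g_z=\int_{I_0}(\mu_0-z)^{-1}dk$ diverges, and the probability measures $g_z^{-1}(\mu_0-z)^{-1}dk$ concentrate at $k_0$. With $\Phi=\Phi_0(k_0)|_Q$, we obtain
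\[
G_z=g_z\big(|\Phi\rangle\langle\Phi|+A_z\big),\qquad A_z=A_z^*,\qquad\|A_z\|\to0 .
\]

\medskip\noindent\textbf{Step 3: Closing the open channels.}
For real $W\in L^\infty(Q)$ in a bounded set, and $z$ near $\lambda_0$, put $F=(1-WA_z)^{-1}W\Phi$. We claim that the system
\begin{equation}\label{system}
\langle\Phi,F\rangle=1,\qquad\oint_{\partial D_p}\frac{(k-k_p)^lF_p(k)}{\mu_p(k)-z}\,dk=0\quad(1\le p\le m,\ 0\le l<N_p)
\end{equation}
has a solution $W$ that stays bounded as $z\uparrow\lambda_0$.

The number $\langle\Phi,F\rangle$ is real, because $(1-WA_z)^{-1}W$ is self-adjoint. So the left sides of \eqref{system} define a continuous map of $W$ into $\R\times\mathbb C^{N_1+\dots+N_m}$. As $z\uparrow\lambda_0$, it converges uniformly on bounded sets to a real-linear map $L$, obtained by setting $F=W\Phi$ and $z=\lambda_0$. If $L$ is onto, we restrict it to a finite-dimensional subspace on which it is bijective, and Brouwer's fixed point theorem proves the claim.

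At $z=\lambda_0$, the contour integrals are invertible linear combinations of the derivatives $\partial_k^lF_p(k_p)$, $l<N_p$. If $L$ is not onto, there are therefore $c_0\in\R$ and $c_{pl}\in\mathbb C$, not all zero, such that
\[
c_0f_0(x;k_0)+\re\sum_{p=1}^me^{i(k_0-k_p)y}S_p(x,y)=0\quad\text{on }Q,
\]
where
\[
S_p=\sum_{l<N_p}c_{pl}\,\partial_k^l\big(e^{-i(k-k_p)y}f_p(x;k)\big)\big|_{k=k_p}.
\]
Here we have divided by $f_0(x;k_0)$, whose zeros are isolated. Each $S_p$ is a polynomial in $y$. Unless all its $c_{pl}$ vanish, its leading coefficient is a nonzero multiple of $f_p(x;k_p)$.

Exponential polynomials with distinct frequencies are linearly independent. Hence $c_0=0$, and a nonzero $S_p$ must equal $-\overline{S_{p'}}$, where $k_{p'}=2k_0-k_p\ne k_p$. Then $f_p(\cdot;k_p)$ and $f_{p'}(\cdot;k_{p'})$ are proportional on an interval. Subtracting their eigenvalue equations gives $\big((x-k_p)^2-(x-k_{p'})^2\big)f_p=0$ there, which is impossible. So $L$ is onto.

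\medskip\noindent\textbf{Step 4: The eigenfunction.}
Let $W$ solve \eqref{system}, and let $p\ge1$. By Rouch\'e's theorem, the poles of $F_p/(\mu_p-z)$ in $D_p$ have total order at most $N_p$. By \eqref{system}, the sum of their principal parts is $O(|k|^{-N_p-1})$ at infinity, so it is zero. Thus $F_p/(\mu_p-z)$ is holomorphic in $D_p$, and we may replace $C_p^\pm$ by $I_p$ in \eqref{G}.

The resulting expression defines a vector $\psi\in D(H_0)$ with $(H_U-z)\psi=F$ and $\psi|_Q=G_zF$. Since $\langle\Phi,F\rangle=1$,
\[
F=W(\Phi+A_zF)=g_z^{-1}WG_zF=g_z^{-1}W\psi .
\]
So $(H_U-g_z^{-1}W)\psi=z\psi$, and $\psi\ne0$ because $F\ne0$. As $\|g_z^{-1}W\|_\infty\to0$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
1. We have already seen that $\vc\le\vp$. To show that $\vp\le d$, fix $\epsilon>0$, let $U=\pm(d+\epsilon)\chi_{[X,3X]}(x)$, and let $X\to\infty$.
\begin{itemize}
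\item If $d=E-E_n$, take the plus sign. Then $\lambda_n(X/2;U)\to E_n$ and $\lambda_n(2X;U)\to E+\epsilon$.
\item If $d=E_{n+1}-E$, take the minus sign. Then $\lambda_{n+1}(2X;U)\to E-\epsilon$ and $\lambda_{n+1}(4X;U)\to E_{n+1}$.
\end{itemize}
In both cases a band crosses the level $E$ upward. Proposition \ref{eig} gives $\vp\le d+\epsilon$.

2. Along any sequence with $\tau\to0$, Proposition \ref{below} gives $\liminf R\,\vc/\nu\ge\pi^2/8$. Propositions \ref{above} and \ref{eig} give $\limsup R\,\vp/\nu\le\pi^2/8$. This proves (ii).

3. By (ii), there is an absolute $\tau_0>0$ such that $\vp\le2\tau d$ for $\tau\le\tau_0$. For $\tau>\tau_0$ we use $\vp\le d$. This is the upper bound in (i). The lower bound follows from Theorem \ref{T1}, applied to small intervals centered at $E$, and from Proposition \ref{nu}(a).

4. For (iii), fix $0<\epsilon<1/3$. Apply Proposition \ref{explicit} with $r=\epsilon d$, $\rho=(1-\epsilon)d$ and $\|V_1\|_\infty\le(1-3\epsilon)d$. Lemma \ref{slopes}, Proposition \ref{nu}(a) and \eqref{doubling} give $\nu_\rho\ge c\,\epsilon\,\nu(E)$. Hence
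\[
-\langle\psi,V_y\psi\rangle\ge d\sqrt E\,(c'\epsilon^2\tau-C)\|\psi\|^2
\]
with absolute constants $c',C>0$. So $\vc\ge(1-3\epsilon)d$ for large $\tau$.
\end{proof}

Corollary \ref{C} follows by inserting \eqref{airy} and $E\sim2n$ into (ii). For $\delta=1$, the point $z_1=-1.1737\ldots$ is the largest zero of $\Bi$, and $\MM(z_1)=\Ai(z_1)=0.5287\ldots$.

\section{Appendix 1: The Dirichlet Dispersion Curves}

We prove Proposition \ref{nu}. In this appendix, $R=\sqrt\omega$.

\medskip\noindent\textbf{Step 1: Bounded $n$.}
By \cite[Theorem 1.4]{HPS}, for each $n$ there is $c_n>0$ such that, as $k\to+\infty$,
\[
\omega^D_n(k)-E_n\sim c_nk^{2n+1}e^{-k^2},\qquad(\omega_n^D)'(k)\sim-2c_nk^{2n+2}e^{-k^2}.
\]
Hence $\nu\sim2\delta\ell^{1/2}$ as $\delta\to0$. On each interval $\delta_0\le\delta\le2$, the slope is continuous and positive. This proves (a) for any finite set of indices $n$. From now on $n\to\infty$, and all estimates are uniform in $\delta\in(0,2)$.

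\medskip\noindent\textbf{Step 2: Modulus and phase.}
Let $\mathsf U$ and $\mathsf V$ be the standard parabolic cylinder functions \cite[\S12.2]{DLMF}. Set
\[
u(s)=\mathsf U(-\tfrac\omega2,\sqrt2s),\qquad g(s)=\Gamma(\tfrac{1+\omega}2)\,\mathsf V(-\tfrac\omega2,\sqrt2s),
\]
where $\Gamma$ is Euler's function. Their Wronskian is $\mathcal W=ug'-u'g=2\pi^{-1/2}\Gamma(\frac{1+\omega}2)$. Write $u=M\sin\theta$ and $g=M\cos\theta$, with $M>0$ and $\theta(+\infty)=0$. Then $\theta'=-\mathcal W/M^2$. The connection formula \cite[(12.2.15)]{DLMF} becomes
\begin{equation}\label{conn}
u(-s)=(-1)^nM(s)\sin\big(\theta(s)-\pi\delta/2\big).
\end{equation}
Therefore $\theta(k_*)=\pi\delta/2$. With $N=\int_{-k_*}^\infty u^2\,ds$, formula \eqref{FH} gives
\begin{equation}\label{nuN}
\nu=u'(-k_*)^2/N=|\theta'(k_*)|\,\mathcal W/N .
\end{equation}

Similarly, write $\Ai=\MM\sin\vartheta$ and $\Bi=\MM\cos\vartheta$, with $\vartheta(+\infty)=0$. Then $\vartheta'=-1/(\pi\MM^2)$ and $\vartheta(z_\delta)=\pi\delta/2$. The asymptotics of the Airy functions give $\pi\MM^2\sim|z|^{-1/2}$ as $z\to-\infty$, and
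\begin{equation}\label{Ainf}
\pi\MM^2\sim z^{-1/2}e^{\frac43z^{3/2}},\qquad\vartheta\sim\tfrac12e^{-\frac43z^{3/2}}\qquad(z\to+\infty).
\end{equation}
Let $\zeta(t)$, $t\ge0$, be the smooth increasing solution of $\zeta\zeta'^2=t^2-1$ with $\zeta(1)=0$. It satisfies $\zeta'(1)=2^{1/3}$ and $\zeta'\asymp(1+\zeta_+)^{1/4}$. Put $z(s)=R^{4/3}\zeta(s/R)$, so that $zz'^2=s^2-R^2$.

Olver's expansions \cite{Olv}, \cite[\S12.10(vii)]{DLMF} state, to leading order, that
\[
(u,g)=(\pi\mathcal W/z')^{1/2}\big[(\Ai(z),\Bi(z))+o(\MM(z))\big]\qquad(\omega\to\infty),
\]
uniformly for $s\ge0$. Hence, uniformly for $s\ge0$,
\begin{equation}\label{olver}
|\theta'(s)|=(1+o(1))\frac{z'(s)}{\pi\MM(z(s))^2},\qquad\theta(s)=(1+o(1))\,\vartheta(z(s)).
\end{equation}
The second relation follows by integrating the first from $+\infty$.

\medskip\noindent\textbf{Step 3: The position of the wall.}
Let $z_*=z(k_*)$. Then $\vartheta(z_*)=(1+o(1))\pi\delta/2$. So $z_*$ is bounded below, and $1+(z_*)_+\asymp\ell^{2/3}$. It follows that $k_*\ge(1-o(1))R$ and
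\[
z'(k_*)\asymp R^{1/3}+(z_*)_+^{1/4}\asymp(n+\ell)^{1/6}.
\]
If $\ell/n\to0$, then $\zeta(k_*/R)\to0$. In that case $k_*/R\to1$ and $z'(k_*)\sim(2R)^{1/3}$.

The function $\Lambda(t)=1/(\pi\MM(\vartheta^{-1}(t))^2)$ is continuous and positive for $t>0$. By \eqref{Ainf}, $\Lambda(t)\sim2t\,(\frac34\log\frac1t)^{1/3}$ as $t\to0$. So $\Lambda(\pi\delta/2)\asymp\delta\ell^{1/3}$, and $\Lambda((1+o(1))t)=(1+o(1))\Lambda(t)$ uniformly for $0<t\le\pi$. By \eqref{olver},
\begin{equation}\label{thk}
|\theta'(k_*)|=(1+o(1))\,z'(k_*)\,\Lambda(\pi\delta/2).
\end{equation}

\medskip\noindent\textbf{Step 4: The distribution of mass.}
Fix $\eta\in(0,1)$. On $0\le s\le(1-\eta)R$, formula \eqref{olver} gives $|\theta'|=\mathcal W/M^2=(1+o(1))(R^2-s^2)^{1/2}$. We average $\sin^2$ over the periods of $\theta$, using \eqref{conn} for negative arguments. For every continuous $F$, this gives
\[
\frac1{\mathcal W}\int_{|s|\le(1-\eta)R}F(s/R)\,u^2\,ds\to\frac12\int_{|t|\le1-\eta}\frac{F(t)\,dt}{\sqrt{1-t^2}}.
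\]
Next, both $u(s)^2$ for $s\ge0$ and $u(-s)^2$ for $0\le s\le k_*$ are at most $M^2\min(1,\theta)^2$. By \eqref{Ainf} and \eqref{olver},
\[
M^2\min(1,\theta)^2\le C\,\mathcal W\,|s^2-R^2|^{-1/2}\exp\big(-z(s)_+^{3/2}\big).
\]
The integral of this bound over $s\ge(1-\eta)R$ is $\mathcal W\,(O(\eta^{1/2})+o(1))$, by dominated convergence in the variable $s/R$. Letting $\eta\to0$, we obtain $N/\mathcal W\to\pi/2$ and the convergence to the arcsine law.

Finally, \eqref{nuN} and \eqref{thk} give
\[
\nu=(1+o(1))\,\frac2\pi\,z'(k_*)\,\Lambda(\pi\delta/2).
\]
With Step 3, this proves (a) for large $n$, as well as (b). \qed

\section{Appendix 2: Total Variation of Oscillating Densities}

In the following statement, $\Psi=\Psi_\hbar$ is a function of $(t,y)\in\R^2$, or of $t$ alone. A prime denotes $\partial_t$, and integrals are taken over all variables.

\begin{proposition}\label{osc}
Assume that, as $\hbar\to0$:
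\begin{enumerate}
\item[(1)] $\|\Psi\|\to1$ and $\|\hbar\Psi'\|=O(1)$;
\item[(2)] $\hbar^2\Psi''+(1-t^2)\Psi\to0$ in $L^2(\{t\in J\})$, for each compact $J\subset(-1,1)$;
\item[(3)] the $t$-marginal of $|\Psi|^2$ converges weakly to the arcsine law.
\end{enumerate}
Then $\limsup\hbar\int\big|(|\Psi|^2)'\big|\le8/\pi^2$. If $\Psi$ is real, the limit exists and equals $8/\pi^2$.
\end{proposition}

\begin{proof}
Fix $\chi\in C_0^\infty((-1,1))$ with $0\le\chi\le1$. On its support, set
\[
p=\sqrt{1-t^2},\qquad a_\pm=\Psi\mp i\hbar\Psi'/p,\qquad Z=a_+\overline{a_-}.
\]
By (1) and (2), $\hbar a_\pm'=\pm ipa_\pm+o(1)$ in $L^2$. So $Z$ is bounded in $L^1$, and $\hbar Z'=2ipZ+o(1)$ in $L^1$. Direct computation gives
\begin{equation}\label{Z}
p\,|\im Z|=\hbar\big|(|\Psi|^2)'\big|,\qquad|Z|\le\tfrac12(|a_+|^2+|a_-|^2)=2|\Psi|^2-\re Z .
\end{equation}
The inequality is an equality when $\Psi$ is real.

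Let $b$ be a $2\pi$-periodic $C^1$ function. The function $F(Z)=|Z|\,b(\arg Z)$ is Lipschitz, and
\[
\hbar\,\partial_tF(Z)=2p|Z|\,\dot b(\arg Z)+o(1)\quad\text{in }L^1,
\]
where $\dot b$ is the derivative of $b$. Multiplying by $\chi$ and integrating by parts, we find that $\int\chi p|Z|\,\dot b(\arg Z)\to0$. We apply this with $\dot b=|\sin|-2/\pi$ and with $\dot b=\cos$, both of which have mean zero. In view of \eqref{Z} and (3),
\[
\hbar\int\chi\big|(|\Psi|^2)'\big|=\frac2\pi\int\chi p|Z|+o(1)\le\frac4\pi\int\chi p|\Psi|^2+o(1)=\frac4{\pi^2}\int_{-1}^1\chi\,dt+o(1),
\]
with equality for real $\Psi$. The remaining part satisfies
\[
\hbar\int(1-\chi)\big|(|\Psi|^2)'\big|\le2\|(1-\chi)\Psi\|\,\|\hbar\Psi'\| .
\]
By (1) and (3), its upper limit tends to zero as $\chi$ increases to the indicator function of $(-1,1)$. This proves both assertions.
\end{proof}

\end{document}
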